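\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{Conj}{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HCC}{\widehat{\mathcal{C}}}
\newcommand{\HZ}{\widehat{\mathbb{Z}}}
\newcommand{\HL}{\widehat{\Lambda}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\area}{\operatorname{area}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Cylinder shear classes]
{Cylinder shear classes in the moduli space of quadratic differentials}
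\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 37D40, 05C10}
\keywords{Square-tiled surfaces, Cylinder shears, Quadratic differentials, Moduli spaces}

\begin{document}

\begin{abstract}
Delecroix and Legrand-Duchesne conjectured that two square-tiled surfaces of the same area in the same connected component of a stratum of quadratic differentials are related by cylinder shears. We disprove this conjecture. We then show that it holds for almost every square-tiled surface, in every connected component of all strata but three.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{square-tiled surface} is a connected surface obtained from finitely many unit squares by gluing their sides in pairs, by translations or half-turns. These surfaces are the integer points of the strata of quadratic differentials, and counting them gives the Masur--Veech volumes \cite{Zo,EO}.

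The squares of such a surface are arranged in cyclic rows and columns. A \emph{cylinder shear} cuts the surface along the middle of one row or one column, and glues it back with a shift of one unit. Two surfaces are \emph{equivalent}, or in the same \emph{shear class}, if they are related by a sequence of shears. A shear is the end of a continuous deformation, so a class lies in a single connected component of a stratum. The converse is the connectedness statement needed in order to sample square-tiled surfaces by random shears.

\begin{Conj}[\cite{DL}, Conjecture~1.4]
Two square-tiled surfaces with the same number of squares that lie in the same connected component of a stratum are equivalent.
\end{Conj}

The statement in \cite{DL} also allows a given number of sides folded onto themselves. It extends Conjecture~4 of \cite{Dag}, which was supported by numerical evidence. Delecroix and Legrand-Duchesne prove it for the hyperelliptic components of Abelian differentials. They also prove it in genus zero when all the poles, except at most one, come from folded sides, generalizing \cite{CFZ}.

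In this paper no side is folded, and the quadratic differentials are not squares of Abelian differentials. Neither of the previous results applies to this case. We prove the following two theorems.

\begin{ThmA}
The conjecture is false. More precisely:
\begin{enumerate}
\item The stratum $\QQ(2,2,1,-1^5)$ is connected and contains two nonequivalent surfaces with eight squares.
\item For $n\geq 3$ odd, the stratum $\QQ((n-2)^3,-1^n)$ is connected, and its surfaces with $2n$ squares form at least $\frac{(n-1)!}{3n(n+1)}$ shear classes.
\item For $n\geq 5$ prime to $6$, the stratum $\QQ((n-2)^4)$ has a connected component in which the conjecture fails whenever the number of squares is a large enough multiple of $2n$.
\end{enumerate}
\end{ThmA}

Exponents denote multiplicities. By (3), one cannot repair the conjecture by forbidding poles or by asking for many squares. However, the exceptions are rare.

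\begin{ThmB}
Let $\CC$ be a connected component of a stratum of quadratic differentials other than $\QQ(-1^4)$, $\QQ(2,-1^2)$ and $\QQ(2,2)$. One can choose a shear class $A_N$ in $\CC$ for each possible number of squares $N$, in such a way that
\[
\lim_{L\to\infty}\ \frac{\sum_{N\leq L}\# A_N}{\#\{\text{square-tiled surfaces in $\CC$ with at most $L$ squares}\}}=1 .
\]
\end{ThmB}

Note that Theorem~B is an average over $N$. We do not prove it for each large $N$ separately, and we do not classify the remaining classes.
\medskip

The plan of the proof of Theorem~B resembles Boissy's classification of Rauzy classes \cite{Bo}. He identifies the combinatorial classes with the connected components of a covering of $\CC$, obtained by marking a singularity. Then he moves the marking by explicit deformations, such as a twist in a cylinder. Our marking is the reduction of the periods modulo an integer. We show that the density of a union of shear classes depends only on the area and on the connected components of the corresponding coverings. Then we pass from one component to another by fractional twists.

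Two ideas are borrowed. The use of Moore's ergodicity theorem and of the product structure of period coordinates to obtain independence between two directions is due to Delecroix, Goujard, Zograf and Zorich \cite{DGZZ}. The surfaces in part (3) of Theorem~A are cyclic covers with one cylinder in each periodic direction. This phenomenon was pointed out by Apisa and Wright \cite{AW}; see also \cite{AB}.
\medskip

Theorem~A is deduced from Propositions~\ref{pure}, \ref{cyclic} and~\ref{seed}. Theorem~B is deduced from Propositions~\ref{seed}, \ref{density}, \ref{full} and~\ref{onlyarea}.

\subsubsection*{Reader's guide}
Section~1 fixes the notation, lists the known results that we use, and proves two lemmas on cylinders.\\
Section~2 builds the small classes of Theorem~A, and then a class that contains a definite proportion of the surfaces. The counterexamples (1) and (2) need only Sections~\ref{sec:shear} and~\ref{sec:small} and the appendix.\\
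Section~3 relates shear classes to the congruence coverings of $\CC$.\\
Section~4 shows that the marking carries no invariant besides the area, and ends the proof of Theorem~B.

\section{Flat surfaces}

\subsection{Moduli spaces}
A \emph{flat surface} $S$ is a compact Riemann surface of genus $g$ with a quadratic differential that has at most simple poles and is not a square. Let $\Sigma$ be its set of zeros and poles; we do not mark regular points. Let $(\widehat S,\omega)$ be the orientation double cover, $\tau$ its involution, and $\widehat\Sigma$ the preimage of $\Sigma$. We denote by
\[
V=H^1_-(\widehat S,\widehat\Sigma;\R),\qquad \Lambda=H^1_-(\widehat S,\widehat\Sigma;\Z)
\]
the anti-invariant parts of the cohomology, and we put $d=\dim V$. The pair $(x,y)=([\operatorname{Re}\omega],[\operatorname{Im}\omega])\in V^2$ gives local coordinates on the stratum. The surface is square-tiled if and only if $(x,y)\in\Lambda^2$.

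The space $V$ carries the alternating form $\pr{v,w}=\frac12\int_{\widehat S}v\wedge w$, and the area of $S$ is $\pr{x,y}$. Let $R$ be the kernel of this form. The dimension of $V/R$ is $2g-2$ plus the number of singularities of odd order. The three strata excluded in Theorem~B are the only nonempty ones with $\dim V/R<4$.

Let $\CC$ be a connected component of a stratum. When we use coordinates or measures, we replace $\CC$ by a connected finite covering, given by the choice of $\omega$ and of a level three structure on $\widehat S$. It is a manifold with an action of $\mathrm{GL}_2^+(\R)$, on which $\Lambda$ is a local system. Two square-tiled points of this covering are called equivalent if their images are. Since the covering is finite, sets of density zero correspond to each other. We normalize the Lebesgue measure so that $\Lambda^2$ has covolume one.

We will use the following known results.
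\begin{enumerate}
\item[(F1)] A stratum with at least five singularities is connected \cite{La,CM}. Every connected component contains a surface made of a single horizontal cylinder \cite{La}.
\item[(F2)] The locus $\{\area\leq1\}$ has finite volume, and the Teichm\"uller flow is ergodic on $\{\area=1\}$ \cite{Ma82,Ve82,Ve86}. The Hopf argument gives the same on connected finite coverings. By \cite{HM}, if the action of $\SL(\R)$ lifts to such a covering, then every finite index subgroup of $\SL(\Z)$ is ergodic on its area one locus.
\item[(F3)] The number of square-tiled surfaces of area at most $L$ is asymptotic to $L^d$ times the volume of $\{\area\leq1\}$ \cite{Zo,EO,DGZZ}.
\item[(F4)] On any translation surface, the directions of cylinders are dense \cite{Ma86}, and almost every direction is uniquely ergodic \cite{KMS}.
\end{enumerate}

\subsection{Cylinders and twists}
A core curve of a cylinder of $S$ has two lifts $\gamma$ and $\tau\gamma$. The \emph{class} of the cylinder is the element $c\in\Lambda$ that is Poincar\'e dual to $\gamma-\tau\gamma$. It is defined up to sign, and the holonomy vector of the core curve is $\pm(\pr{x,c},\pr{y,c})$. A cylinder persists on all nearby surfaces. Put
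\[
T_c^t(v)=v+t\pr{v,c}\,c .
\]
This map preserves the alternating form. If we cut along the core curve and glue back with a shift of $t$ times its length, then $(x,y)$ becomes $(T_c^tx,T_c^ty)$. We call this deformation a \emph{twist}.

Fix a base point in $\CC$. Let $\Delta\subset\Lambda$ be the set of the classes of all cylinders of all surfaces of $\CC$, transported to the base point along all paths.

\begin{lem}\label{star}
There are $a,b_1,\dots,b_n\in\Delta$ that generate $\Lambda$ and such that, for each $i$, we have $\pr{a,b_i}\in\{\pm1,\pm2\}$ and one of $a\pm b_i$ is in $\Delta$. The values of the form on $\Lambda^2$ generate $m\Z$, with $m=1$ or $m=2$. If $m=1$, we can assume that $\pr{a,b_1}=\pm1$.
\end{lem}

\begin{proof}
Take a surface made of one horizontal cylinder, of class $a$. A horizontal saddle connection appears either once on each side of the cylinder, or twice on the top, or twice on the bottom. We say that it is of mixed, top or bottom type. An element of $\Lambda$ is given by its values on these saddle connections and on one saddle connection that crosses the cylinder. These values are integers, and the only relation is that the sum over the top type equals the sum over the bottom type. The class $a$ is $\pm1$ on the crossing saddle connection and zero on the others. We can change the lengths and the twist of this surface without leaving $\CC$.

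If $e$ is of mixed type, the segments that join its two copies form a cylinder. Its class $b$ is $\pm1$ on $e$ and zero on the other horizontal saddle connections, and $\pr{a,b}=\pm1$. The Dehn twist $T_b^1$ is the monodromy of a loop, up to a change of level structure, and it sends $a$ to $a\pm b$. In particular $a\pm b$ is the class of the horizontal cylinder of the twisted surface, so it is in $\Delta$.

Now let $e$ be of top type and $f$ of bottom type. Make them much longer than the other saddle connections. As a point moves along $e$, the oriented distance between its two copies covers most of the possible values, and the same is true for $f$. Hence, for a suitable twist, the two copies of a point of $e$ lie above the two copies of a point of $f$. We get a vertical cylinder that crosses $e$ and $f$ once each and no other horizontal saddle connection. Its class $b$ satisfies $\pr{a,b}=\pm2$.

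We can choose all the parameters rational and rescale the two axes, so that this surface is square-tiled with a single row. Then $y=\pm a$, and the vertical cylinder contains a column of two squares. This column goes up through one square and down through the other. After shearing it, the left sides of these two squares are joined to each other, and so are their right sides. The two remaining pieces of the row therefore form again a single row. The class of this row is the new coordinate $y$, which is $\pm a\pm b$.

By the description of $\Lambda$, the class $a$ and the classes $b$ generate $\Lambda$. Since $\pr{\Lambda,c}\subset\Z$ for the class $c$ of any cylinder, we get $m\in\{1,2\}$.

Finally, assume that $m=1$ and that there is no saddle connection of mixed type. Then $\pr{a,\Lambda}\subset2\Z$, and $\pr{b_i,b_j}$ is odd for some $i,j$. The class $a\pm b_i$ of the row obtained above pairs oddly with $b_j$. So that surface has a saddle connection of mixed type, and we start from it instead.
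\end{proof}

We put $\beta=\frac1m\pr{\cdot,\cdot}$ and $\Lambda_p=\Lambda\otimes\Z_p$. A vector $v\in\Lambda_p$ is \emph{unimodular} if $\beta(v,\Lambda_p)=\Z_p$.

\begin{cor}\label{graph}
Let $p$ be a prime. Join $c$ and $c'$ by an edge when $\beta(c,c')$ is prime to $p$. Then $\Delta$ has a subset that generates $\Lambda$ and forms a connected graph.
\end{cor}

\begin{proof}
If $p$ is odd or $m=2$, take $a$ and the $b_i$. Otherwise, replace each $b_i$ such that $\pr{a,b_i}$ and $\pr{b_1,b_i}$ are both even by $a\pm b_i$. Every element is then joined to $a$ or to $b_1$.
\end{proof}

In particular $\Lambda_p$ contains a \emph{hyperbolic plane}, that is, a submodule $\Z_pc\oplus\Z_pc'$ with $\beta(c,c')$ a unit. The primitive vectors of a hyperbolic plane are unimodular.

\begin{lem}\label{avoid}
There is a surface in $\CC$ whose cylinder classes are not contained in a finite union of proper rational subspaces of $V$.
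\end{lem}

\begin{proof}
For almost every $S$, the class $x$ lies in no proper rational subspace, there is no vertical saddle connection, and the vertical flow of $\widehat S$ is uniquely ergodic. By (F4), there are cylinders whose directions tend to the vertical. Any limit of the normalized length measures of their lifted core curves is invariant under the vertical flow, so it is the normalized area. Hence the intersection number of these curves with a saddle connection $e$, divided by their length, tends to $x(e)/\area(\widehat S)$, up to a global sign. So the classes of the cylinders converge projectively to $x$, and they eventually leave any given proper rational subspace.
\end{proof}

\section{Shear classes}

\subsection{Shears and twists}\label{sec:shear}
Shearing all the rows, or all the columns, amounts to applying an elementary matrix. Hence a shear class is invariant under $\SL(\Z)$.

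\begin{lem}\label{twist}
Let $(x,y)$ be square-tiled, with a cylinder of class $c$. If $t\pr{x,c}$ and $t\pr{y,c}$ are integers, then the twisted surface $(T_c^tx,T_c^ty)$ is square-tiled and equivalent to $(x,y)$.
\end{lem}

\begin{proof}
Using $\SL(\Z)$, we can assume that the cylinder is horizontal. It is then a union of rows. The shift is an integer, so the twist is a power of the shear in one of these rows.
\end{proof}

\subsection{Small classes}\label{sec:small}
Let $\PP$ be the quotient of $\C$ by the maps $z\mapsto\pm z+2w$, for $w\in\Z[i]$. This pillowcase has two squares and four corners. The group $\SL(\Z)$ acts on it by affine maps that fix the corner $0$. We say that a connected covering of $\PP$ is \emph{pure} if it has exactly three ramification points, one above each corner other than $0$. It is a square-tiled surface, and a ramification point of index $k$ has angle $k\pi$. The set of pure coverings is invariant under $\SL(\Z)$.

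\begin{prop}\label{pure}
The shear class of a pure covering is its $\SL(\Z)$-orbit. It contains at most six isomorphism classes of pure coverings.
\end{prop}

\begin{proof}
Let $S$ be a pure covering. Remove from $\PP$ the closed horizontal edge that does not contain $0$. What remains is an open disk that contains the row of $\PP$ and only one branch point. Its preimage is a union of disks, each of which contains exactly one row of $S$. One of these disks is ramified, and the others have degree one.

A disk of degree one is a row of two squares, with one side folded onto a segment that joins two poles. Translating this row by one unit defines an isometry of the disk, which exchanges the two poles. So shearing this row does not change the surface, and the isomorphism is the identity outside the disk. It follows that shearing the row of the ramified disk has the same effect as shearing all the rows. The same argument applies to columns, and this proves the first statement.

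A matrix congruent to the identity modulo $2$ fixes the three branch points. Its action on $\PP$ is therefore isotopic to the identity relative to these three points, and it preserves the isomorphism class of the covering. These matrices form a subgroup of index six. Finally, the surface $S$ determines the pure covering map. Indeed, two maps from $S$ to $\PP$ that respect the tilings and the horizontal direction differ by one of the four translations of $\PP$, and only one of the four resulting maps is unramified above $0$.
\end{proof}

\begin{proof}[Proof of Theorem A, (2)]
For $n$ odd, an $n$-cycle is a product of two $n$-cycles in $2(n-1)!/(n+1)$ ways \cite{Boc}. So there are at least $\frac{2(n-1)!}{n(n+1)}$ pure coverings of degree $n$ that are totally ramified above the three corners. They have $2n$ squares and lie in $\QQ((n-2)^3,-1^n)$, which is connected by (F1). We conclude by Proposition~\ref{pure}.
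\end{proof}

Part (1) is proved in the appendix. Part (3) relies on another family.

\begin{prop}\label{cyclic}
Let $n\geq5$ be prime to $6$. Let $S$ be the $\Z/n\Z$-covering of a square-tiled surface of $\QQ(-1^4)$ with monodromies $1,1,1,-3$ around the poles. Then every surface equivalent to $S$ has a single maximal horizontal cylinder.
\end{prop}

\begin{proof}
The core curve of a row or a column of the base separates two poles from the two others. Its monodromy is $\pm2$, which generates $\Z/n\Z$. Hence each row or column of the base lifts to a single one, and a shear of $S$ is the lift of a shear of the base. So every surface equivalent to $S$ is a covering of the same kind. Its base has one maximal horizontal cylinder, and the preimage of this cylinder is connected.
\end{proof}

\subsection{A large class}
From now on we assume that $\dim V/R\geq4$.

The \emph{diagram} of a horizontally periodic surface records its maximal horizontal cylinders, their heights, and the way they are glued along the set $E$ of horizontal saddle connections. The lengths of these saddle connections form a positive vector in the rational subspace $\LL\subset\R^E$ where the two sides of each cylinder have equal lengths. The area is a linear form on $\LL$. The lengths and the twists are linear coordinates for $x$, so there are $d-\dim\LL$ cylinders. Square-tiled surfaces with the same diagram and the same lengths are equivalent.

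\begin{prop}\label{seed}
There exist a diagram $D$ in $\CC$ with integer heights and at least two cylinders, a nonempty open convex cone $O\subset\LL$ of positive vectors, a finite index subgroup $\LL'\subset\LL\cap\Z^E$, and an integer $N_0$ with the following properties.
\begin{enumerate}
\item The area maps $\LL'$ onto $m\Z$.
\item For $N\geq N_0$, the set $G_N$ of the surfaces with $N$ squares, with diagram $D$ and with lengths in $O\cap\LL'$ is contained in one shear class.
\end{enumerate}
\end{prop}

The idea is to fix $y$ and to move $x$ by bounded steps. A horizontal cylinder gives one such step. We get the others by conjugating it with sequences of twists that bring $y$ back to itself.

\begin{proof}
1- \emph{Choice of cylinders.} Take the surface of Lemma~\ref{avoid} and a cylinder of class $a$ on it. Rotate it so that this cylinder is horizontal, and let $(x_0,y_0)$ be its coordinates. We have $a\notin R$ and $y_0\in a^\perp$. Given classes $c_i,c_i'$ for $1\leq i\leq d-1$, and $y\in a^\perp$, we put
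\[
q_i=\pr{y,c_i},\quad q_i'=\pr{y,c_i'},\quad k_i=\pr{c_i,c_i'},\quad v_i=q_i'c_i-q_ic_i'\in y^\perp .
\]
We choose the $c_i,c_i'$ among the cylinder classes of this surface, so that:
\begin{itemize}
\item the $k_i$ are nonzero, and none of the classes is in $a^\perp$;
\item any two of the classes, together with $a$, are independent modulo $R$;
\item for $y$ outside a proper algebraic subset of $a^\perp$, the $v_i$ form a basis of $y^\perp$ and $\pr{a,v_i}\neq0$ for all $i$.
\end{itemize}
It is enough to obtain the last condition at one rational point $y_1$ of $a^\perp$ outside $\R a+R$. The form $\pr{a,\cdot}$ is nonzero on $y_1^\perp$. If $c_i\notin y_1^\perp$, the linear map $c_i'\mapsto v_i$ is onto $y_1^\perp$. So when we choose the classes one after the other, each one has to avoid finitely many proper rational subspaces, and Lemma~\ref{avoid} applies.
\medskip

2- \emph{Loops.} Let $s$ be a positive integer. For each $i$, we twist successively along $c_i,c_i',c_i,c_i'$ with the parameters
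\begin{equation}\label{ts}
t_1=\frac{s}{q_i},\quad t_2=\frac{s}{q_i'+sk_i},\quad t_3=\frac{-s}{q_i-sk_i},\quad t_4=\frac{-s}{q_i'} .
\end{equation}
The successive images of $y$ are $y+sc_i$, $y+sc_i+sc_i'$, $y+sc_i'$ and $y$. Let $\gamma_i$ be the composition of these four linear maps.

The map $\gamma_i$ is the identity on the orthogonal of the plane spanned by $c_i$ and $c_i'$. In this plane it has determinant one, and it fixes the projection of $y$, which is a nonzero multiple of $v_i$. It is not the identity, because the coefficient of $c_i$ in $\gamma_i(c_i)$ is $1-t_2t_3k_i^2$. Hence $\gamma_i=T_{v_i}^{\lambda_i}$ with $\lambda_i\neq0$, and $\gamma_i^{-1}a-a$ is a nonzero multiple of $v_i$. So, for $y$ outside a proper algebraic subset of $a^\perp$,
\begin{equation}\label{span}
a,\ \gamma_1^{-1}a,\ \dots,\ \gamma_{d-1}^{-1}a\quad\text{span}\quad y^\perp .
\end{equation}

Let $y\in\Lambda\cap a^\perp$. We say that $x\in\Lambda$ is \emph{admissible} if, for every $i$, the integrality condition of Lemma~\ref{twist} holds at each of the four twists starting from $(x,y)$. For the second coordinate this condition is automatic. For the first one, it says that finitely many rational linear forms take integer values at $x$. So the admissible vectors form a finite index subgroup $\Lambda_0$ of $\Lambda$.
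\medskip

3- \emph{Choice of $s$ and $y$.} We claim that there is $s$ such that any nonempty open cone of $a^\perp$ contains a set of positive density of vectors $y\in\Lambda$ for which $\pr{\Lambda_0,y}=m\Z$.

Let $D_i$ be the product of the four denominators in \eqref{ts}. Consider the following conditions on $y$ at a prime $p$.
\begin{enumerate}
\item[(i)] The prime $p$ divides at most one of the $D_i$.
\item[(ii)] For each $i$, the forms $\beta(y,\cdot)$, $\beta(c_i,\cdot)$, $\beta(c_i',\cdot)$ are independent modulo $p$.
\end{enumerate}
For $i\neq j$, a factor of $D_i$ and a factor of $D_j$ are affine functions of $y\in a^\perp$ with independent linear parts. Also, $a^\perp\cap(\R c_i+\R c_i'+R)$ has codimension $\dim V/R-2\geq2$ in $a^\perp$. Hence there is a bound $P$, independent of $s$, with the following property. For $p>P$, the vectors that violate (i) or (ii) lie in a bounded number of affine subspaces of codimension two modulo $p$, and these subspaces do not cover the whole space.

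Let $p\leq P$. The module $\Lambda_p\cap a^\perp$ contains a primitive vector of a hyperbolic plane. So it contains a unimodular vector, and after a perturbation we can assume that the $q_i$ and $q_i'$ do not vanish on it. We impose a congruence on $y$ that makes it unimodular at $p$ and fixes the valuations of the $q_i$ and $q_i'$. Then we choose $s$ with a larger valuation at each $p\leq P$, so that the parameters \eqref{ts} are in $\Z_p$.

In a ball of radius $\varrho$, the proportion of vectors on which two fixed affine functions with independent linear parts have a common prime factor larger than $P'$ is $O(1/P'+1/\varrho)$. By the Chinese remainder theorem, the vectors that satisfy these congruences, and also (i) and (ii) for all $p>P$, have therefore positive density in any open cone.

For such a vector $y$ and for any $p$, there is $x\in\Lambda_0\otimes\Z_p$ with $\beta(x,y)=1$. Indeed, $y$ is unimodular at $p$, and this is enough if all the parameters \eqref{ts} are in $\Z_p$. Otherwise $p>P$, and $p$ divides exactly one $D_i$. By (ii), we can then also require $\pr{x,c_i}=\pr{x,c_i'}=0$, so that the twists of the $i$-th loop fix $x$. This proves the claim.
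\medskip

4- \emph{Conclusion.} Using the action of the diagonal matrices, we find open convex cones $X\ni x_0$ and $Y\ni y_0$ such that $X\times Y$ parametrizes surfaces of $\CC$ with a common triangulation, on which all the chosen cylinders persist. Let $X_1$ and $X_2$ be open convex cones around $x_0$, with $\overline{X_2}\setminus\{0\}\subset X_1$ and $\overline{X_1}\setminus\{0\}\subset X$.

The cylinders $c_i,c_i'$ cross $a$, so they are not horizontal at $(x_0,y_0)$. Hence the parameters \eqref{ts} are small when $y$ is large and its direction is close to that of $y_0$. We fix such a vector $y$, given by the claim and satisfying \eqref{span}, so that all the loops starting from $X_1\times\{y\}$ stay in $X\times Y$.

Choose $M>0$ such that $Ma$ and all the $M\gamma_i^{-1}a$ are in $\Lambda_0$, and call these vectors \emph{steps}. If $x\in\Lambda_0$ and $x+M\gamma_i^{-1}a$ are in $X_1$, then Lemma~\ref{twist} gives the equivalences
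\[
(x,y)\sim(\gamma_ix,y)\sim(\gamma_ix+Ma,y)\sim(x+M\gamma_i^{-1}a,y),
\]
where the middle one is a twist in the horizontal cylinder $a$. The step $Ma$ also preserves the class. By \eqref{span}, the steps generate a finite index subgroup $\Lambda_1$ of $\Lambda\cap y^\perp$.

Take $x_1\in\Lambda_0$ with $\pr{x_1,y}=m$, and put $\Lambda'=\Z x_1\oplus\Lambda_1$. Two points of $\Lambda'\cap X_2$ with the same area differ by an element of $\Lambda_1$. They are joined by a sequence of steps and of their opposites that stays at a bounded distance from the segment between them. If the area is large, this sequence stays in $X_1$, and the two surfaces are equivalent.

Since $y$ is integral, the surfaces $(x,y)$ with $x\in X$ are horizontally periodic, and they all have the same diagram $D$. It has at least two cylinders, because $\pr{a,v_1}\neq0$ shows that $y$ is not a multiple of $a$. Let $\ell:V\to\LL$ be the linear map that gives the lengths, and put $\LL'=\ell(\Lambda')$. Let $O$ be an open convex cone with $\overline O\setminus\{0\}\subset\ell(X_2)$. Above a large vector of $O\cap\LL'$, the fiber of $\ell$ meets $X_2$ in a set that contains a large ball, hence a point of $\Lambda'$. So every surface of $G_N$ is equivalent to some $(x,y)$ with $x\in\Lambda'\cap X_2$.
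\end{proof}

By counting the lengths and the twists, we find $\kappa>0$ such that
\begin{equation}\label{size}
\#G_N\geq\kappa N^{d-1}\quad\text{for all large }N\in m\Z .
\end{equation}

\begin{proof}[Proof of Theorem A, (3)]
The coverings of Proposition~\ref{cyclic} lie in one $\mathrm{GL}_2^+(\R)$-orbit, hence in one component $\CC$ of $\QQ((n-2)^4)$. Their number of squares can be any multiple $N$ of $2n$. For $N$ large, $G_N$ is nonempty by \eqref{size}. Its elements have at least two horizontal cylinders, so they are not equivalent to these coverings.
\end{proof}

\section{Shear classes and congruence coverings of a stratum}

\subsection{Densities}
Let $\CC_M$ be the finite covering of $\CC$ that consists of the pairs $(S,\xi)$ with $\xi\in(\Lambda/M\Lambda)^2$. Let $\HCC$ be the inverse limit of these coverings. Its fiber is $\HL^2$, where $\HL=\prod_p\Lambda_p$. Let $\nu$ be the measure on $\HCC$ that is locally the product of the Lebesgue measure and of the Haar probability measure. The group $\SL(\Z)$ acts on both $S$ and $\xi$, and preserves $\nu$. For $\xi=(\xi_1,\xi_2)$ we write $\pr{\xi}=\pr{\xi_1,\xi_2}\in m\HZ$.

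A square-tiled surface $S$ has a natural marking $\xi(S)$, which is its own pair of coordinates. Let $\iota_L(S)\in\HCC$ be the surface $L^{-1/2}S$ with this marking. For a set $A$ of square-tiled surfaces, put
\[
\nu_L^A=L^{-d}\sum_{S\in A}\delta_{\iota_L(S)} .
\]
If $A$ is the set of all square-tiled surfaces, then counting lattice points in a chart shows that $\nu_L^A$ tends to $\nu$ against compactly supported continuous functions. By (F3), no mass escapes from $\{\area\leq1\}$.

For any $A$, every sequence $L\to\infty$ has therefore a subsequence along which $\nu_L^A$ tends to $\rho_A\nu$ with $0\leq\rho_A\leq1$, again without escape of mass. We call $\rho_A$ a \emph{density} of $A$.

\begin{prop}\label{density}
Let $A$ be a union of shear classes. Then there are functions $\Phi_\alpha$ on $\HL^2$ such that $\rho_A(S,\xi)=\Phi_{\area(S)}(\xi)$ almost everywhere, where $\xi$ is transported to the base point along any path. For almost every $\alpha$, the function $\Phi=\Phi_\alpha$ satisfies, for all $c\in\Delta$ and $t\in\Q$,
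\begin{equation}\label{inv}
\Phi(T_c^t\xi)=\Phi(\xi)\quad\text{for almost all $\xi$ with } t\pr{\xi_1,c},\ t\pr{\xi_2,c}\in\HZ .
\end{equation}
\end{prop}

\begin{proof}
The density $\rho_A$ is invariant under $\SL(\Z)$, and so is its average $\rho_M$ on the fibers of $\HCC\to\CC_M$. The group $\SL(\R)$ acts on $\CC_M$ by moving $S$ and transporting $\xi$. The two actions agree on the matrices congruent to the identity modulo $M$. By (F2), the function $\rho_M$ depends only on the area and on the connected component of $\CC_M$. Since $\rho_{M!}$ tends to $\rho_A$ almost everywhere, we get the first statement.

Consider a small open set of $\CC$ on which a cylinder of class $c$ persists. Such sets exist for all values of the area. Above it, on the open and closed subset defined by the condition in \eqref{inv}, we apply the twist to $S$ and $T_c^t$ to $\xi$. This map is a homeomorphism on its image, and it preserves $\nu$. By Lemma~\ref{twist}, it also preserves each measure $\nu_L^A$. So it preserves $\rho_A$, and this gives \eqref{inv}.
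\end{proof}

\subsection{Independence of two directions}
Let $G$ be the union of the sets $G_N$ for $N\geq N_0$, and let $\rho_G$ be its density along some sequence. Let $u\in\SL(\Z)$ be given by $u(x,y)=(x,y+x)$. In this subsection, integrals are taken on $\{\area\leq1\}$, and for functions on square-tiled surfaces we put
\[
(F,F')_L=L^{-d}\sum_{\area(S)\leq L}F(S)F'(S).
\]

\begin{lem}\label{indep}
For each $j\geq1$, we have along this sequence
\[
(1_G,1_G\circ u^j)_L\longrightarrow\int\rho_G\cdot(\rho_G\circ u^j)\,d\nu .
\]
\end{lem}

\begin{proof}
Let $\delta>0$. Define $G^\delta$ in the same way as $G$, replacing $O$ by the set of the vectors of $\LL$ whose coordinates are within a factor $1+\delta$ of those of a vector of $O$. Counting lengths and twists shows that
\[
\varepsilon(\delta)=\limsup_{L}\ (1_{G^\delta\setminus G},1)_L
\]
tends to zero with $\delta$. Let $M$ be such that $M(\LL\cap\Z^E)\subset\LL'$.

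We use the local coordinates $(y,z)$, where $z=y+jx$. Up to a set of volume $\delta$, the locus $\{\area\leq1\}$ is a finite disjoint union of small boxes that are products in these coordinates. We choose them so small that, on each box and on its image by $u^j$, the surfaces have a common triangulation and the piecewise affine maps between them are $(1+\delta)$-bi-Lipschitz. A \emph{cell} is the subset of $\HCC$ defined by a box and by a class of $(y,z)$ modulo $jM$, with $z\equiv y$ modulo $j$. The square-tiled surfaces $S$ with $\iota_L(S)$ in a given cell form a product set in the coordinates $(y,z)$, and $x$ is constant modulo $M$ on this set.

Consider two of these surfaces with the same $y$. The piecewise affine map between them preserves the horizontal foliation and its transverse measure. So they have the same diagram, and their lengths agree within a factor $1+\delta$ and are congruent modulo $M$. Hence, if one of them is in $G$, the other is in $G^\delta$, as soon as $L$ is large. It follows that there are subsets $\mathcal Y,\mathcal Z$ of $\Lambda$ such that, inside the cell,
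\[
G\subset\{y\in\mathcal Y\}\subset G^\delta,\qquad u^{-j}G\subset\{z\in\mathcal Z\}\subset u^{-j}G^\delta .
\]
The events $y\in\mathcal Y$ and $z\in\mathcal Z$ are independent in the cell, since it is a product. Therefore, up to an error $O(\delta+\varepsilon(\delta))$, any limit value of $(1_G,1_G\circ u^j)_L$ is equal to
\[
\sum_{\text{cells }Q}\frac1{\nu(Q)}\int_Q\rho_G\,d\nu\int_Q\rho_G\circ u^j\,d\nu .
\]
Now let $\delta$ and the size of the boxes tend to zero, and let $M$ run through the factorials. The averages of a bounded function on the cells converge to this function in $L^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{full}
Let $A$ be the union of the shear classes that meet $G$, and let $\rho_A$ and $\rho_G$ be densities along the same sequence. Then $\rho_A=1$ at almost every point of $\{\area\leq1\}$ where $\rho_G>0$.
\end{prop}

\begin{proof}
Let $B$ be the complement of $A$. Given $\varepsilon>0$, take a continuous function $\varphi:\HCC\to[0,1]$ with compact support and with $\|\rho_G-\varphi\|_2<\varepsilon$. Put $F=1_G-\varphi\circ\iota_L$. By Lemma~\ref{indep}, for $j\geq1$,
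\[
\lim\,(F,F\circ u^j)_L=\int(\rho_G-\varphi)\cdot\bigl((\rho_G-\varphi)\circ u^j\bigr)\,d\nu\leq\varepsilon^2 .
\]
Hence the average $F_J=\frac1J\sum_{j=1}^JF\circ u^j$ satisfies $\limsup\,(F_J,F_J)_L\leq\varepsilon^2+O(1/J)$. Since $B$ is invariant under $u$, we have $(1_B,F)_L=(1_B,F_J)_L$. By the Cauchy--Schwarz inequality, and letting $J$ tend to infinity, we get $\limsup|(1_B,F)_L|=O(\varepsilon)$.

But $B$ and $G$ are disjoint, so $(1_B,F)_L$ tends to $-\int(1-\rho_A)\varphi\,d\nu$. Letting $\varepsilon$ tend to zero, we obtain $\int(1-\rho_A)\rho_G\,d\nu=0$.
\end{proof}

\section{Flat surfaces with marked periods}

We now show that twists can change the marking arbitrarily, as long as $\pr{\xi}$ is preserved.

\begin{prop}\label{onlyarea}
A bounded measurable function $\Phi$ on $\HL^2$ that satisfies \eqref{inv} is almost everywhere equal to a function of $\pr{\xi}$.
\end{prop}

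\subsection{Moving the marking at one prime}
Fix a prime $p$. Let $K$ be the closed subgroup of $\mathrm{GL}(\Lambda_p)$ generated by the maps $T_c^t$ with $c\in\Delta$ and $t\in\frac1m\Z_p$. Put $\Delta_p=K\Delta$. By conjugation, $K$ also contains these maps for $c\in\Delta_p$. In this subsection, $x$ and $y$ denote elements of $\Lambda_p$. For a nonzero $n\in\Z_p$, we put
\[
\Omega_n=\{(x,y)\in\Lambda_p^2,\ \beta(x,y)=n\}.
\]

\begin{lem}\label{open}
The orbits of $K$ are open in $\Omega_n$.
\end{lem}

\begin{proof}
With the notation of Lemma~\ref{star}, there is a basis $e_1,\dots,e_d$ of $V$ that consists of elements of $\Delta$ of the form $b_i$ or $a\pm b_i$. They pair nontrivially with $a$. So the map $(t_1,\dots,t_d)\mapsto T_{e_1}^{t_1}\cdots T_{e_d}^{t_d}a$ has an invertible differential at $0$, and $\Delta_p$ contains an open subset of $\Lambda_p$.

For $c\in\Delta_p$, the vector $(\pr{x,c}c,\pr{y,c}c)$ is tangent to the orbit of $(x,y)$. If a pair of linear forms $(f_1,f_2)$ annihilates all these vectors, then $\pr{x,c}f_1(c)+\pr{y,c}f_2(c)$ vanishes as a polynomial in $c$. The forms $\pr{x,\cdot}$ and $\pr{y,\cdot}$ are independent since $n\neq0$. So $(f_1,f_2)$ is proportional to $(\pr{y,\cdot},-\pr{x,\cdot})$. Hence these vectors span a hyperplane, which is the tangent space of $\Omega_n$.
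\end{proof}

The next argument is in the spirit of the theory of vanishing lattices \cite{Ja}.

\begin{lem}\label{perp}
Let $y\in\Lambda_p$ be such that $\beta(y,\cdot)\neq0$. Then $\Lambda_p\cap y^\perp$ is generated by unimodular elements of $\Delta_p$.
\end{lem}

\begin{proof}
Let $f:\Lambda_p\to\Z_p$ be a surjective linear form with kernel $\Lambda_p\cap y^\perp$. Let $H$ be the submodule generated by the unimodular elements of $\Delta_p\cap\ker f$. Take the generating set of Corollary~\ref{graph}, and an element $c_0$ of it such that $f(c_0)$ is a unit. We must show that this set is contained in $\Z_pc_0+H$.

Let $\Pi$ be a hyperbolic plane spanned by $c,c'\in\Delta_p$. The maps $T_c^t$ and $T_{c'}^t$ generate $\SL(\Z_p)$ on $\Pi$, so all the primitive vectors of $\Pi$ are in $\Delta_p$. We say that $\Pi$ is \emph{good} if, in addition, $f(c)$ is a unit and $c\in\Z_pc_0+H$. In that case $\Pi$ is spanned by $c$ and by a primitive vector of $\ker f$. So a good plane is contained in $\Z_pc_0+H$.

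The element $c_0$ spans a good plane with any of its neighbors in the graph. Assume that a vertex lies in a good plane $\Pi$, and let $c'$ be a neighbor of this vertex. The forms $f$ and $\beta(\cdot,c')$ are both nonzero on $\Pi/p\Pi$, which is not the union of two lines. So there is $c\in\Pi$ on which both are units. Then $c$ and $c'$ span a good plane. Since the graph is connected, every vertex lies in a good plane.
\end{proof}

\begin{lem}\label{local}
Let $\Psi$ be a $K$-invariant function on $\Omega_n$. Assume that $\Psi(T_c^tx,T_c^ty)=\Psi(x,y)$ whenever $c\in\Delta$, $t\in\Z[1/p]$, and $t\pr{x,c}$, $t\pr{y,c}$ are in $\Z_p$. Then $\Psi$ is constant.
\end{lem}

\begin{proof}
By $K$-invariance, the hypothesis extends to $c\in\Delta_p$ and $t\in\Q_p$. By Lemma~\ref{open}, the function $\Psi$ is locally constant.

Let $c\in\Delta_p\cap y^\perp$ be unimodular, and let $s\in\Z_p$. We claim that $\Psi(x+sc,y)=\Psi(x,y)$. If $\pr{x,c}\neq0$, take $t=s/\pr{x,c}$. Otherwise the nonzero form $\pr{c,\cdot}$ is not proportional to $\pr{y,\cdot}$, and we come back to the first case by adding to $x$ a small element of $y^\perp$.

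By Lemma~\ref{perp}, the function $\Psi$ depends only on $y$. By symmetry, it also depends only on $x$. Adding to $x$ a unimodular element of $y^\perp$ if necessary, we see that every value of $\Psi$ is taken with $x$ unimodular. Let $x$ and $x'$ be unimodular. If $\beta(x,\cdot)$ and $\beta(x',\cdot)$ are independent modulo $p$, there is $y$ with $\beta(x,y)=\beta(x',y)=n$, so $x$ and $x'$ give the same value. If they are proportional, we compare both to a third unimodular vector, which exists because $\beta$ has rank at least two modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onlyarea}]
The function $\Phi$ is invariant under $T_c^t$ for $t\in\frac1m\Z$. By continuity of the action on $L^2$, this is also true for $t\in\frac1m\HZ$. Hence, for each $p$, it is invariant under the group $K$ acting on the factor $\Lambda_p^2$ alone. For the same reason, \eqref{inv} remains true when $t\in\Z[1/p]$ and $T_c^t$ acts on this factor alone.

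Now fix the components of $\xi$ at the other primes, and the value $n\neq0$ of $\beta$ at $p$. For almost all such choices, $\Phi$ agrees almost everywhere on $\Omega_n$ with a $K$-invariant function $\Psi$. This function is locally constant, and the countably many identities required in Lemma~\ref{local} hold almost everywhere on open sets. So they hold everywhere on these sets, and $\Psi$ is constant.

Conditionally on $\pr{\xi}$, the components of $\xi$ at the different primes are independent. We have shown that $\Phi$ does not depend on any one of them. We conclude by Kolmogorov's zero-one law.
\end{proof}

\subsection{Proof of Theorem B}
Let $A$ be the union of the shear classes that meet $G$. By Proposition~\ref{seed}, it contains at most one class for each number of squares. Consider any sequence $L\to\infty$ along which $A$ and $G$ have densities. Since no mass escapes, it is enough to prove that $\rho_A=1$ almost everywhere on $\{\area\leq1\}$.

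Define on this locus the map
\[
\theta(S,\xi)=(\area(S),\pr{\xi})\in\ ]0,1]\times m\HZ,
\]
and let $\mu$ be the product of the Lebesgue and Haar measures on the target. By Propositions~\ref{density} and~\ref{onlyarea}, we have $\rho_A=h\circ\theta$ for some function $h$.

The image of $\rho_G\nu$ by $\theta$ is the limit of the measures
\[
L^{-d}\sum_{N_0\leq N\leq L}\#G_N\ \delta_{(N/L,N)} .
\]
By \eqref{size}, it is bounded from below by a positive multiple of $\alpha^{d-1}\mu$, where $\alpha$ is the first coordinate. So Proposition~\ref{full} implies that $h=1$ almost everywhere for $\mu$.

It remains to see that the image of $\nu$ is absolutely continuous with respect to $\mu$. This image is a product, and the first factor is absolutely continuous by homogeneity. For the second factor, let $\chi$ be a character of $\HZ$ of order $q$. The mean of $\chi(\beta(\xi_1,\xi_2))$ is the probability that $\beta(\xi_1,\cdot)$ vanishes modulo $q$. It is at most $q^{-2}$, since each $\Lambda_p$ contains a hyperbolic plane. There are at most $q$ characters of order $q$, so these Fourier coefficients are square summable, and the second factor has a density. Hence $\rho_A=1$ almost everywhere, and the theorem is proved. \qed

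\appendix

\section{Two nonequivalent surfaces with eight squares}

We prove part (1) of Theorem~A. The identity $(1\,2\,3\,4)(1\,2\,3)=(1\,3\,2\,4)$ defines a pure covering $S_1$ of $\PP$ of degree four, with ramification indices $4$, $4$ and $3$. It has eight squares. Its vertices have angles $4\pi$, $4\pi$, $3\pi$ and five times $\pi$, so it lies in $\QQ(2,2,1,-1^5)$.

Let $S_2$ be the cyclic row of eight squares whose top and bottom sides are labelled as follows:
\[
\left(\begin{array}{cccccccc}
1&3&4&4&5&5&3&2\\
1&6&6&2&7&7&8&8
\end{array}\right).
\]
Two sides with the same label are glued by a translation if they are in different lines, and by a half-turn otherwise. Let $t_i$ and $b_i$ be the top and bottom ends of the right side of the $i$-th square. Each of them contributes an angle $\pi$. The vertices of $S_2$ are
\[
\{t_1,t_7,b_1,b_3\},\qquad\{t_8,b_4,b_6,b_8\},\qquad\{t_2,t_4,t_6\},
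\]
and the five poles $t_3,t_5,b_2,b_5,b_7$. So $S_2$ lies in the same stratum as $S_1$, and this stratum is connected by (F1).

By Proposition~\ref{pure}, every surface equivalent to $S_1$ covers $\PP$, so each of its columns has an even number of squares. The first square of $S_2$ is a column by itself. Hence $S_1$ and $S_2$ are not equivalent. In the notation of \cite{DL}, both have the profile $([1^5,3,4^2],0)$.

\begin{thebibliography}{99}

\bibitem{AB} M.~Abdalla and G.~Brown, \emph{An infinite family of non-cyclic 1-cylinder pillowcase-tiled surfaces}, arXiv:2510.18255.

\bibitem{AW} P.~Apisa and A.~Wright, \emph{Generalizations of the Eierlegende-Wollmilchsau}, arXiv:2011.09452.

\bibitem{Boc} G.~Boccara, \emph{Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees}, Discrete Math. 29 (1980).

\bibitem{Bo} C.~Boissy, \emph{Classification of Rauzy classes in the moduli space of Abelian and quadratic differentials}, arXiv:0904.3826.

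\bibitem{Dag} M.~Buchin, A.~Lubiw, A.~de~Mesmay, S.~Schleimer and F.~Brunck, \emph{Computation and reconfiguration in low-dimensional topological spaces}, Dagstuhl Reports 12 (2022).

\bibitem{CFZ} J.~Cassaigne, S.~Ferenczi and L.~Zamboni, \emph{Combinatorial trees arising in the study of interval exchange transformations}, European J. Combin. 32 (2011).

\bibitem{CM} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{DGZZ} V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich, \emph{Enumeration of meanders and Masur--Veech volumes}, Forum Math. Pi 8 (2020).

\bibitem{DL} V.~Delecroix and C.~Legrand-Duchesne, \emph{Reconfiguration of square-tiled surfaces}, arXiv:2501.15978.

\bibitem{EO} A.~Eskin and A.~Okounkov, \emph{Pillowcases and quasimodular forms}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

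\bibitem{HM} R.~Howe and C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).

\bibitem{Ja} W.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).

\bibitem{KMS} S.~Kerckhoff, H.~Masur and J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986).

\bibitem{La} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{Ma82} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).

\bibitem{Ma86} H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986).

\bibitem{Ve82} W.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).

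\bibitem{Ve86} W.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. 124 (1986).

\bibitem{Zo} A.~Zorich, \emph{Square tiled surfaces and Teichm\"uller volumes of the moduli spaces of Abelian differentials}, in Rigidity in dynamics and geometry, Springer, 2002.

\end{thebibliography}

\end{document}
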